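\documentclass{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}

\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\TLIM}{TLIM}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{point}[Theorem]{}

\begin{document}
\title{Does a unique invariant mean force a spectral gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If finitely many elements of a compact group $G$ act on $\Lcal_2(G)$ with a spectral gap,
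then the Haar integral is the only left-invariant mean on $\Lcal_\infty(G)$.
This criterion underlies the solution of the Banach--Ruziewicz problem.
I prove that its converse is false.
There is a topologically $2$-generated profinite group with a unique invariant mean and no spectral gap.
There is also a profinite group with a unique invariant mean which is not topologically finitely generated.
On both groups, Haar measure is the only finitely additive invariant probability on the measurable sets,
although every countable subgroup preserves other means.
The main tool is a Kakeya-type entropy inequality which holds in every finite abelian group.
\end{abstract}
\maketitle

\section{History}

Let $G$ be a compact group, and write $|E|$ for the normalized Haar measure of $E\subset G$.
Translations act by $l_xf(y)=f(x^{-1}y)$.
A mean is a positive functional $\mu$ on $\Lcal_\infty(G)$ with $\mu(1)=1$,
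and $\LIM(G)$ denotes the set of means fixed by every $l_x$.
The probability densities in $\Lcal_1(G)$ form a $w^*$-dense set of means, denoted $\Mcal_1(G)$.
One example is $\mu_F=\chi_F/|F|$, where $|F|>0$.

The Haar integral $\mu_G$ is the only \emph{topological} left-invariant mean, so $\TLIM(G)=\{\mu_G\}$;
see \cite[Section 3]{Hop}.
The Banach--Ruziewicz problem for $G$ asks whether $\LIM(G)=\{\mu_G\}$ as well.

\begin{Proposition}[\cite{Gra,Rud}]
If $G$ is infinite and amenable as a discrete group, then $\LIM(G)\neq\{\mu_G\}$.
\end{Proposition}

Say that a finite set $Q\subset G$ has a \emph{spectral gap} if there is $\kappa>0$ with
\begin{equation}\label{gap}
\sum_{x\in Q}\|l_x\psi-\psi\|_2^2\ \geq\ \kappa^2\,\Bigl\|\psi-\int\psi\Bigr\|_2^2
\qquad\text{for all }\psi\in\Lcal_2(G).
\end{equation}
Say that $G$ has a spectral gap if some finite subset does.
The absence of a gap is the mean-zero weak containment property studied by Chou, Lau and Rosenblatt \cite{CLR}.

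\begin{Proposition}[\cite{Ros,LR,Sch}]\label{countable}
Let $\Gamma$ be a countable subgroup of an infinite compact metrizable group $G$.
Then $\mu_G$ is the only $\Gamma$-invariant mean if and only if some finite subset of $\Gamma$ has a spectral gap.
In particular, if $G$ has a spectral gap then $\LIM(G)=\{\mu_G\}$.
\end{Proposition}

This is how uniqueness was proved for the rotation groups by Margulis \cite{Mar}, Sullivan \cite{Sul} and Drinfeld \cite{Dri},
and for $p$-adic groups by Bekka \cite{Bek}.
For profinite groups, a spectral gap says that the finite quotients are expanders with respect to the images of one finite set;
see Shalom \cite{Sha}.

\begin{Question}\label{Q main}
Does $\LIM(G)=\{\mu_G\}$ imply that $G$ has a spectral gap?

Proposition~\ref{countable} does not decide this, because $G$ itself is uncountable.
Uncountable groups of transformations can behave strangely:
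under the continuum hypothesis, a locally finite group can act on $\mathbb N$ with a unique invariant mean \cite{For}.
For a compact group acting on itself, however, every proof of uniqueness known to me produces a spectral gap,
and I know of no earlier answer to the question.
The main result of this paper is that the answer is negative.
\end{Question}

\begin{Theorem}\label{main}
For each $m\geq5$ let $A_m$ be a finite abelian group, and put
\[
G=\prod_{m\geq5}\ \bigl\{y\in A_m^{\,m}: y_1+\dots+y_m=0\bigr\}\rtimes\Alt(m).
\]
\begin{enumerate}
\item If $\log\#A_m$ is bounded by a polynomial in $m$, then $\LIM(G)=\{\mu_G\}$.
\item If $\frac1m\log\#A_m$ is unbounded, then $G$ has no spectral gap.
\end{enumerate}
Both conclusions hold for $A_m=\Zbb/2^{m^2}\Zbb$, and then $G$ is topologically $2$-generated.
\end{Theorem}

Part (1) is Theorem~\ref{unique}, part (2) is Lemma~\ref{no gap}, and the last assertion follows from Proposition~\ref{generation}.
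Some bound on $\#A_m$ is needed in (1), by Theorem~\ref{too large}.

\begin{Question}
A set with a spectral gap generates a dense subgroup.
Must a compact group with a unique invariant mean at least be topologically finitely generated?

Again the answer is no.
For $A_m=(\Zbb/2\Zbb)^{m^2}$ the mean is unique,
while by Proposition~\ref{generation} the closure of every finitely generated subgroup has measure zero.
\end{Question}

A compact set $F$ of positive measure is $(K,\epsilon)$-invariant if $|F\Sdiff xF|<\epsilon|F|$ for all $x\in K$.
A F\o{}lner net is a net of such sets which is eventually $(K,\epsilon)$-invariant for each finite $K$ and $\epsilon>0$.
It is topological if the same holds for each compact $K$.

\begin{Question}
Can a group have a non-topological F\o{}lner net without having a non-topological invariant mean?

Hopfensperger \cite[Question 1.9]{Hop} asks for non-topological F\o{}lner nets on non-discrete groups.
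On groups that are amenable as discrete, he obtains them from a mean in $\LIM(G)\setminus\TLIM(G)$.
Theorem~\ref{Folner} shows that such nets can exist when $\LIM(G)=\TLIM(G)$.
\end{Question}

\begin{Question}
Does Question~\ref{Q main} have a positive answer for connected groups?
I leave this open.
\end{Question}

The proof of Theorem~\ref{main}(1) turns on the order of two quantifiers.
A spectral gap gives one finite set $K$ such that all $K$-invariant means agree with $\mu_G$ on every function $f$.
For uniqueness, $K$ may depend on $f$.
We shall see that a suitable random $K$ works for any given $f$.
This requires control of the averages of $f$ over \emph{all} translates of a random configuration, which is a Kakeya problem.

Semidirect products of this kind are familiar from work on expanders \cite{ALW}, and $C_p^{m-1}\rtimes S_m$ is used in \cite{ES}.
Part (2) is an instance of the obstruction of Lubotzky and Weiss \cite{LW}.
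The model for Section~\ref{entropy} is the theorem of Dhar and Dvir \cite{DD}
that a dense subset of $\mathbb F_q^n$ is equidistributed on every coset of most low-dimensional subspaces.
Their proof uses the polynomial method, and subspaces have no useful analogue in $\Zbb/2^{m^2}\Zbb$.
The argument below uses entropy instead.
Its basic step was suggested by the potential-function method of Jaber, Kumar and Zuckerman \cite{JKZ}.
The only deep result needed for Theorem~\ref{main} is the following consequence of Kassabov's expanders \cite{Kas}.

\begin{Proposition}[{\cite[Proposition 9.10]{EJK}}]\label{Kassabov}
The group $\prod_{m\geq5}\Alt(m)$ has a finitely generated dense subgroup
with property $(\tau)$ relative to the open subgroups.
Equivalently, it has a spectral gap.
\end{Proposition}

\section{The groups}

\begin{point}
From now on $G$ is the group in Theorem~\ref{main}. Put
\[
M_m=\Bigl\{y\in A_m^{\,m}:\sum_i y_i=0\Bigr\},\qquad T_m=\Alt(m),\qquad G_m=M_m\rtimes T_m,
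\]
where $T_m$ permutes coordinates.
For $a\in A_m$, let $ae_i\in A_m^{\,m}$ have $a$ in position $i$ and $0$ elsewhere.
With $M=\prod M_m$ and $T=\prod T_m$ we have $G=M\rtimes T$, the multiplication being
\[
(y,\sigma)(z,\tau)=(y+\sigma z,\ \sigma\tau).
\]
We regard $M$ and $T$ as closed subgroups of $G$.
Thus $\sigma z$ denotes the conjugate of $z\in M$ by $\sigma\in T$.
Haar measure on $G$ is the product of the Haar measures on $M$ and $T$.
Functions on a finite quotient of $G$ are identified with functions on $G$.
\end{point}

\begin{Proposition}\label{generation}
If every $A_m$ is a cyclic $2$-group, then $G$ is topologically $2$-generated.
If $A_m=(\Zbb/2\Zbb)^{m^2}$, then every finitely generated subgroup of $G$ has null closure.
\end{Proposition}
\begin{proof}
In the first case let $a_m$ generate $A_m$.
Define $y\in M$ and $\sigma,\tau\in T$ by $y_m=a_me_4-a_me_5$ and $\sigma_m=(1\,2\,3)$,
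with $\tau_m=(1\,2\cdots m)$ for odd $m$ and $\tau_m=(2\,3\cdots m)$ for even $m$.
Then $\sigma_m,\tau_m$ generate $T_m$.
The $T_m$ are pairwise non-isomorphic nonabelian simple groups, so $\sigma,\tau$ generate a dense subgroup of $T$.

Let $H$ be the closed subgroup generated by $(y,\sigma)$ and $\tau$.
Since $\sigma$ fixes $y$, we have $(y,\sigma)^3=3y$.
As $M$ is a pro-$2$ group, $y\in H$.
Hence $\sigma\in H$ and $T\subset H$.
Take $\pi\in T_m$ sending $4$ to $1$ and fixing $5$.
Then $H$ contains $\pi y-y=a_me_1-a_me_4\in M_m$, whose $T_m$-conjugates generate $M_m$.
So $H=G$.

In the second case, pick $k$ elements of $G$.
The coordinates of their $M_m$-components generate a subgroup $B\subset A_m$ of order at most $2^{km}$.
Their images in $G_m$ lie in $(M_m\cap B^m)\rtimes T_m$, whose index tends to infinity with $m$.
\end{proof}

\begin{Lemma}\label{no gap}
Suppose $\frac1m\log\#A_m$ is unbounded. Pick a finite $K\subset G$ and $\delta>0$.
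There is a locally constant $\psi\neq0$ with $\int\psi=0$ and $\|l_x\psi-\psi\|_2\leq\delta\|\psi\|_2$ for all $x\in K$.
In particular, $G$ has no spectral gap.
\end{Lemma}
\begin{proof}
Choose an integer $q\geq2\pi/\delta$, and then $m$ with $\#A_m>q^{m\#K}$.
Let $S\subset A_m$ consist of the coordinates of the $M_m$-components of the elements of $K$, so that $\#S\leq m\#K$.
Cut the unit circle into $q$ equal arcs.
By the pigeonhole principle, two distinct characters of $A_m$ take values in a common arc at each point of $S$.
Their quotient $\lambda$ is nontrivial and satisfies $|\lambda(a)-1|\leq\delta$ for $a\in S$.

Define $\psi(z,\tau)=\sum_{i=1}^m\lambda(z_i)$ on $G_m$.
The summands are distinct nontrivial characters of $M_m$, so $\int\psi=0$ and $\|\psi\|_2^2=m$.
If $x\in K$ has image $(y,\sigma)$ in $G_m$, then
\[
\psi\bigl(x(z,\tau)\bigr)-\psi(z,\tau)=\sum_{i=1}^m\bigl(\lambda(y_i)-1\bigr)\,\lambda\bigl((\sigma z)_i\bigr).
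\]
By orthogonality, this function has norm at most $\delta\sqrt m$.
\end{proof}

\section{An entropy inequality of Kakeya type}\label{entropy}

In this section $A$ is an arbitrary finite abelian group.
Random variables take finitely many values, logarithms are natural,
and $\avg$ is the uniform average over a finite set.

\begin{point}\label{facts}
For a random element $Y$ of a finite set $\Omega$, define its deficiency given $Z$ by
\[
D(Y\mid Z)=\log\#\Omega-H(Y\mid Z),
\]
where $H$ is Shannon entropy. A tuple is regarded as an element of the product set.
We use the following standard facts, for which see \cite{CT}.
\begin{enumerate}
\item[(a)] $0\leq D(Y\mid Z)\leq\log\#\Omega$, and $D(Y\mid Z)=0$ if $Y$ is uniform and independent of $Z$.
\item[(b)] $D(Y,Y'\mid Z)=D(Y\mid Z)+D(Y'\mid Y,Z)\geq D(Y\mid Z)+D(Y'\mid Z)$.
\item[(c)] $D(Y\mid Z)$ is unchanged when a bijection of $\Omega$ is applied to $Y$.
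\item[(d)] (Pinsker) If $h:\Omega\to[0,1]$, then $\Ebb\,h(Y)\leq\avg h+\sqrt{D(Y)/2}$.
\end{enumerate}
\end{point}

\begin{Lemma}\label{one step}
Let $C$ be a set of size $L\geq1$, and let $v_C=(v_c)_{c\in C}$ be uniform on $A^C$ and independent of $Z$.
Let $Y$ be any random variable and $\xi$ any random element of $A$. Then
\[
\avg_{c\in C}D(Y,\xi+v_c\mid Z)\ \leq\ \Bigl(1-\frac1L\Bigr)D(Y\mid Z)+\frac1L\,D(Y,\xi\mid Z,v_C).
\]
\end{Lemma}
\begin{proof}
By (a), (b) and (c),
\[
\sum_{c\in C}D(\xi+v_c\mid Y,Z)\leq D\bigl((\xi+v_c)_{c\in C},\,\xi\mid Y,Z\bigr)=D(v_C,\xi\mid Y,Z).
\]
Since $D(v_C\mid Z)=0$, two applications of the chain rule give
\[
D(Y\mid Z)+D(v_C,\xi\mid Y,Z)=D(Y,\xi,v_C\mid Z)=D(Y,\xi\mid Z,v_C).
\]
Now sum the identity $D(Y,\xi+v_c\mid Z)=D(Y\mid Z)+D(\xi+v_c\mid Y,Z)$ over $c$.
\end{proof}

Lemma~\ref{one step} will be applied to one coordinate of a long vector at a time.
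Its second term conditions on $L$ of the uniform variables, which are then unavailable to the other coordinates.
But this term has weight only $1/L$.
So on average one variable is used up per step, however large $L$ is.
The next lemma makes this accounting exact.

\begin{Lemma}\label{many steps}
Let $I$ and $V$ be finite sets, $N=\#V$, and $L\geq1$ an integer.
Given integers $t_i\geq0$ for $i\in I$, put $\Sigma=\{(i,l):i\in I,\ 1\leq l\leq t_i\}$, and assume $s=\#\Sigma\leq N$.
Let $v$ be uniform on $A^V$ and independent of $Z$.
Let $x$ be any random element of $A^I$, which may depend on $v$ and $Z$.
For each injection $j:\Sigma\to V$, define $X^j\in A^I$ by
\[
X^j_i=x_i+\sum_{l=1}^{t_i}v_{j(i,l)}.
\]
Then
\[
\avg_j D(X^j\mid Z)\ \leq\ \Bigl(\sum_{i\in I}L^{-t_i}+\#I\cdot e^{1+(2s-N)/L}\Bigr)\log\#A.
\]
\end{Lemma}
\begin{proof}
We induct on $s$, allowing all the other data to vary.
If $s=0$ or $N<s+L$, the right side is at least $\#I\log\#A$, and (a) suffices.

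Otherwise pick $i$ with $t_i\geq1$, and let $\Sigma'=\Sigma\setminus\{(i,t_i)\}$.
Choose uniformly at random, in turn, an injection $j':\Sigma'\to V$,
a subset $C\subset V\setminus j'(\Sigma')$ of size $L$, and a point $c\in C$.
Extending $j'$ by $j(i,t_i)=c$ gives a uniformly distributed injection $j$.
All entropies below are computed with these choices held fixed.
The variables
\[
Y=(X^j_k)_{k\neq i},\qquad \xi=x_i+\sum_{l<t_i}v_{j'(i,l)}
\]
are defined by $j'$ alone, and $X^j=(Y,\xi+v_c)$.
Apply Lemma~\ref{one step} for each pair $(j',C)$ and average:
\begin{equation}\label{recursion}
\avg_jD(X^j\mid Z)\leq\Bigl(1-\frac1L\Bigr)\avg_{j'}D(Y\mid Z)+\frac1L\avg_{(j',C)}D(Y,\xi\mid Z,v_C).
\end{equation}

Write $b=\sum_{k\neq i}L^{-t_k}$ and $\eta=\#I\cdot e^{1+(2s-N)/L}$.
The restriction of $j'$ to the pairs $(k,l)$ with $k\neq i$ is a uniform injection into $V$, and there are at most $s-1$ such pairs.
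By induction,
\[
\avg_{j'}D(Y\mid Z)\leq\bigl(b+\eta e^{-2/L}\bigr)\log\#A.
\]

For the last term of \eqref{recursion}, fix $C$.
Given $C$, the injection $j'$ is uniform among injections $\Sigma'\to V\setminus C$.
Moreover $v_{V\setminus C}$ is uniform and independent of $(Z,v_C)$.
So the inductive hypothesis applies with $(t_i,s,N,Z)$ replaced by $(t_i-1,\ s-1,\ N-L,\ (Z,v_C))$. It yields
\[
\avg_{(j',C)}D(Y,\xi\mid Z,v_C)\leq\bigl(b+L^{1-t_i}+\eta e^{1-2/L}\bigr)\log\#A.
\]
Substituting both bounds in \eqref{recursion}, the coefficient of $\log\#A$ is at most
\[
b+L^{-t_i}+\eta\,e^{-2/L}\Bigl(1+\frac{e-1}{L}\Bigr)\ \leq\ b+L^{-t_i}+\eta.\qedhere
\]
\end{proof}

\begin{Definition}
Let $B$ be a finite abelian group and $W$ a finite set.
A family $(\nu_w)_{w\in W}$ of probability measures on $B$ is \emph{$\epsilon$-smoothing} if every $h:B\to[0,1]$ satisfies
\[
\avg_{w\in W}\ \max_{z\in B}\int h(z+y)\dd\nu_w(y)\ \leq\ \avg h+\epsilon.
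\]
The maximum is inside the average, so the translation $z$ may be chosen with knowledge of $w$.
\end{Definition}

\begin{Theorem}\label{Kakeya}
Let $t,N,L$ be positive integers and $I$ a set of size $n$, with $tn\leq N$.
For $v\in A^N$, let $\nu_v$ be the distribution of
\[
\Bigl(\sum_{l=1}^t v_{j(i,l)}\Bigr)_{i\in I}\in A^I,
\]
where $j:I\times\{1,\dots,t\}\to\{1,\dots,N\}$ is a uniformly random injection.
Then $(\nu_v)_{v\in A^N}$ is $\epsilon$-smoothing, where
\[
\epsilon^2=\frac n2\Bigl(L^{-t}+e^{1+(2tn-N)/L}\Bigr)\log\#A.
\]
\end{Theorem}
\begin{proof}
Pick $h:A^I\to[0,1]$, and let $x(v)$ maximize $\int h(z+y)\dd\nu_v(y)$ over $z$.
Take $v$ uniform, $x=x(v)$, $Z$ constant and all $t_i=t$ in Lemma~\ref{many steps}.
The quantity to be bounded is $\avg_j\Ebb\,h(X^j)$.
By Pinsker's inequality and concavity of the square root, it is at most
\[
\avg h+\Bigl(\frac12\avg_jD(X^j)\Bigr)^{1/2}\leq\avg h+\epsilon.\qedhere
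\]
\end{proof}

\begin{Lemma}\label{product}
If $(\nu_w)_{w\in W}$ is $\epsilon$-smoothing on $B$ and $(\nu'_{w'})_{w'\in W'}$ is $\epsilon'$-smoothing on $B'$,
then $(\nu_w\times\nu'_{w'})_{(w,w')\in W\times W'}$ is $(\epsilon+\epsilon')$-smoothing on $B\times B'$.
\end{Lemma}
\begin{proof}
Given $h:B\times B'\to[0,1]$, define $h_{w'}:B\to[0,1]$ by
$h_{w'}(z)=\max_{z'}\int h(z,z'+y')\dd\nu'_{w'}(y')$. Then
\[
\max_{z,z'}\iint h(z+y,z'+y')\dd\nu'_{w'}(y')\dd\nu_w(y)\leq\max_z\int h_{w'}(z+y)\dd\nu_w(y).
\]
For fixed $w'$, the average of the right side over $w$ is at most $\avg_zh_{w'}(z)+\epsilon$.
For fixed $z$, we have $\avg_{w'}h_{w'}(z)\leq\avg_{z'}h(z,z')+\epsilon'$.
\end{proof}

\section{Smoothing by boundedly many conjugates}

\begin{point}\label{constants}
In this section and the next, $\log\#A_m$ is bounded by a polynomial.
Fix a positive integer $d$ with $\log\#A_m\leq m^d$ for all $m\geq5$, and put
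\[
t=2d+8,\qquad r=16t.
\]
It is essential that $t$ and $r$ do not depend on $m$.
\end{point}

\begin{Lemma}\label{conjugates}
There is $m_0$ such that, for each $m\geq m_0$, the group $M_m$ carries an $rm^{-3/2}$-smoothing family $(\nu_w)_{w\in W_m}$
with the following property.
For each $w\in W_m$ there are $w^1,\dots,w^r\in M_m$ such that every point in the support of $\nu_w$ has the form
\begin{equation}\label{word}
\sum_{k=1}^r\sum_{l=1}^t\bigl(\sigma_{kl}\,w^k-\sigma'_{kl}\,w^k\bigr),\qquad\sigma_{kl},\sigma'_{kl}\in T_m.
\end{equation}
\end{Lemma}
\begin{proof}
Let $m>r$, and write $A=A_m$, $N=\lfloor m/2\rfloor$ and $L=\lceil\sqrt m\,\rceil$.
Partition $\{1,\dots,m-1\}$ into its residue classes $I_1,\dots,I_r$ modulo $r$.
The map $u\mapsto\sum_i(u_ie_i-u_ie_{i+1})$ is an isomorphism from $A^{m-1}=A^{I_1}\times\dots\times A^{I_r}$ onto $M_m$,
and we identify the two groups.

Each $n=\#I_k$ satisfies $n\leq2m/r$, so $tn\leq m/8$ and $2tn-N\leq-m/5$.
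Also $\sqrt m\leq L\leq2\sqrt m$.
Theorem~\ref{Kakeya} gives an $\epsilon$-smoothing family on $A^{I_k}$, indexed by $A^N$, with
\[
\epsilon^2\leq\tfrac12m^{d+1}\bigl(m^{-d-4}+e^{1-\sqrt m/10}\bigr).
\]
For large $m$ this is at most $m^{-3}$.
Let $(\nu_w)$ be the product of these $r$ families, indexed by $w=(v^1,\dots,v^r)\in W_m=(A^N)^r$.
It is $rm^{-3/2}$-smoothing by Lemma~\ref{product}. Define
\[
w^k=\Bigl(v^k_1,\dots,v^k_N,\ -\sum_{c=1}^Nv^k_c,\ 0,\dots,0\Bigr)\in M_m.
\]
The final block consists of $m-N-1\geq\max(2,\#I_k)$ zeros.

A point in the support of $\nu_w$ is a sum, over $k\leq r$ and $l\leq t$, of vectors of the form
\[
u=\sum_{i\in I_k}\bigl(v^k_{j(i)}e_i-v^k_{j(i)}e_{i+1}\bigr),\qquad j:I_k\to\{1,\dots,N\}\text{ injective}.
\]
The pairs $\{i,i+1\}$ with $i\in I_k$ are disjoint.
So we can rearrange the entries of $w^k$ into a vector $y$ with $y_i=v^k_{j(i)}$ and $y_{i+1}=0$ for all $i\in I_k$.
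Let $y'$ be obtained from $y$ by exchanging the two entries in each pair. Then $u=y-y'$.
Since $w^k$ has two equal entries, each of its rearrangements is effected by an even permutation.
Hence $y,y'\in T_mw^k$.
\end{proof}

\section{Uniqueness of the mean}

For a Borel probability $\rho$ on $G$ and $\phi\in\Mcal_1(G)$, put $\rho*\phi=\int l_g\phi\dd\rho(g)\in\Mcal_1(G)$.
The next lemma is the usual passage from invariant means to almost invariant vectors,
with the spectral gap applied only to the subgroup $T$.

\begin{Lemma}\label{Day}
Let $K\subset G$ be finite, and let $\rho$ be a Borel probability concentrated on $(K\cup T)^p$ for some $p\geq1$.
Then every $\mu\in\LIM(G)$ and real $f\in\Lcal_\infty(G)$ satisfy
\[
\mu(f)\leq\sup_{\phi\in\Mcal_1(G)}\int(\rho*\phi)f.
\]
\end{Lemma}
\begin{proof}
By Proposition~\ref{Kassabov}, take $Q\subset T$ and $\kappa$ satisfying \eqref{gap} on $\Lcal_2(T)$.
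Pick $\delta\in(0,1)$.
The convex set of those $\phi\in\Mcal_1(G)$ with $|\int\phi f-\mu(f)|<\delta$ has $\mu$ in its $w^*$-closure.
Its image under $\phi\mapsto(l_x\phi-\phi)_{x\in K\cup Q}$ therefore has $0$ in its weak closure, and so in its norm closure.
(This is Day's argument; see \cite[Section 2.4]{Gre}.)
Thus we may choose $\phi\in\Mcal_1(G)$ with
\[
\Bigl|\int\phi f-\mu(f)\Bigr|<\delta,\qquad\|l_x\phi-\phi\|_1<\delta^2\quad(x\in K\cup Q).
\]

Let $\psi=\sqrt\phi$. Then $\|l_x\psi-\psi\|_2<\delta$ for $x\in Q$.
Apply \eqref{gap} on each right coset of $T$ and integrate over the cosets.
This shows that $\psi$ lies within $\delta\sqrt{\#Q}/\kappa$ of a $T$-invariant vector of $\Lcal_2(G)$.
By Cauchy--Schwarz, every $\sigma\in T$ satisfies
\[
\|l_\sigma\phi-\phi\|_1\leq2\|l_\sigma\psi-\psi\|_2\leq4\delta\sqrt{\#Q}/\kappa.
\]
Set $c=1+4\sqrt{\#Q}/\kappa$.
Then $\|l_g\phi-\phi\|_1\leq pc\delta$ for all $g\in(K\cup T)^p$, and so $\|\rho*\phi-\phi\|_1\leq pc\delta$.
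Hence $\mu(f)\leq\int(\rho*\phi)f+\delta+pc\delta\|f\|_\infty$. Let $\delta\to0$.
\end{proof}

\begin{Theorem}\label{unique}
If $\log\#A_m$ is bounded by a polynomial in $m$, then $\LIM(G)=\{\mu_G\}$.
\end{Theorem}
\begin{proof}
Pick $\mu\in\LIM(G)$, a measurable $f:G\to[0,1]$, and $\epsilon>0$.
It suffices to prove $\mu(f)\leq\int f+\epsilon$, since $f$ can then be replaced by $1-f$.

Choose $m_1\geq m_0$ with $\sum_{m\geq m_1}rm^{-3/2}\leq\epsilon$.
For $m\geq m_1$, take the family on $M_m$ given by Lemma~\ref{conjugates}.
For $m<m_1$, let $W_m$ be a single point and take the uniform measure on $M_m$, which is $0$-smoothing.
Give $W=\prod_mW_m$ the product of the uniform probabilities.
For $w=(w_m)\in W$, let $\nu_w=\prod_m\nu_{w_m}$, a probability on $M$.
Let $\rho_w$ be the product of $\nu_w$ with Haar measure on $T$, a probability on $G$.

We first check that Lemma~\ref{Day} applies to each $\rho_w$.
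For $k\leq r$, let $w^k\in M$ have component $w_m^k$ for $m\geq m_1$ and $0$ for $m<m_1$.
Let $K_w$ consist of the $2r$ elements $\pm w^k$ together with the finite group $\prod_{m<m_1}M_m$.
The permutations in \eqref{word}, chosen separately for each $m$, assemble into elements of $T$.
So each point in the support of $\nu_w$ is the product of one element of $K_w$ and $2rt$ conjugates of elements of $K_w$ by elements of $T$.
Therefore $\rho_w$ is concentrated on $(K_w\cup T)^{6rt+2}$, and
\begin{equation}\label{upper}
\mu(f)\leq\sup_{\phi\in\Mcal_1(G)}\int(\rho_w*\phi)f\qquad\text{for every }w\in W.
\end{equation}

Let $f_n$ be the conditional expectation of $f$ on the finite quotient $\prod_{m\leq n}G_m=M^{(n)}\rtimes T^{(n)}$. Define
\[
\Psi_n(w)=\avg_{\theta\in T^{(n)}}\ \max_{z\in M^{(n)}}\int f_n(z+y,\theta)\dd\nu_w(y),
\]
a function of finitely many coordinates of $w$.
By Lemma~\ref{product}, the images of the measures $\nu_w$ in $M^{(n)}$ form an $\epsilon$-smoothing family.
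Apply this to $f_n(\cdot,\theta)$ for each $\theta$ to get
\begin{equation}\label{average}
\int_W\Psi_n(w)\dd w\leq\int f+\epsilon.
\end{equation}

For any $g=(z,\tau)\in G$, the substitution $\theta=\sigma\tau$ gives
\[
\int f_n(g'g)\dd\rho_w(g')
=\int_T\!\int_M f_n(y+\sigma z,\sigma\tau)\dd\nu_w(y)\dd\sigma
=\int_T\!\int_M f_n(y+\theta\tau^{-1}z,\theta)\dd\nu_w(y)\dd\theta\leq\Psi_n(w).
\]
Integrating against $\phi(g)\dd g$ shows that $\int(\rho_w*\phi)f_n\leq\Psi_n(w)$ for all $\phi\in\Mcal_1(G)$.
By the martingale convergence theorem, $f_n\to f$ boundedly almost everywhere.
So \eqref{upper} implies
\[
\mu(f)\leq\liminf_n\Psi_n(w)\qquad\text{for every }w\in W.
\]
Integrate over $W$. Fatou's lemma and \eqref{average} give $\mu(f)\leq\int f+\epsilon$.
\end{proof}

\section{Finitely additive measures and F\o{}lner nets}

In this section $G$ satisfies both hypotheses of Theorem~\ref{main}.
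For instance, $A_m$ may be any abelian group of order $2^{m^2}$.

\begin{Theorem}
Haar measure is the only left-invariant finitely additive probability on the completed $\sigma$-algebra of Haar-measurable subsets of $G$.
On the other hand, every countable subgroup of $G$ fixes a mean different from $\mu_G$.
\end{Theorem}
\begin{proof}
The second assertion follows from Lemma~\ref{no gap} and Proposition~\ref{countable}.
For the first we use Tarski's argument.
A free group $\Gamma$ of rank two is residually finite, so it embeds in $T$.
Let $\beta$ be a left-invariant finitely additive probability, and let $E$ be null.
Then $\Gamma E$ is a null set on which $\Gamma$ acts freely, so it has a paradoxical decomposition.
The pieces are null, hence measurable, and so $2\beta(\Gamma E)\leq\beta(\Gamma E)$.
Thus $\beta(E)=0$.
Integration against $\beta$ now defines an element of $\LIM(G)$, and Theorem~\ref{unique} applies.
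\end{proof}

\begin{Theorem}\label{Folner}
$G$ has a non-topological F\o{}lner net. Nevertheless, $\mu_{F_\alpha}\to\mu_G$ for every F\o{}lner net $\langle F_\alpha\rangle$.
\end{Theorem}
\begin{proof}
Every cluster point of $\langle\mu_{F_\alpha}\rangle$ is left-invariant, so the second assertion follows from Theorem~\ref{unique}.

For the first, pick a finite $K$ and $\delta>0$.
Taking a real or imaginary part in Lemma~\ref{no gap}, we obtain a real, locally constant $\psi\neq0$ of mean zero
with $\|l_x\psi-\psi\|_2\leq2\delta\|\psi\|_2$ for $x\in K$.
Subtract a median from $\psi$, and let $\psi'$ be whichever of the positive and negative parts of the result has larger norm.
Then $\|\psi'\|_2\geq\frac12\|\psi\|_2$, and the support of $\psi'$ has measure at most $\frac12$.
The function $\phi=(\psi')^2$ satisfies $\|l_x\phi-\phi\|_1\leq8\delta\|\phi\|_1$ for $x\in K$.
With $F_s=\{\phi>s\}$, this gives
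\[
\int_0^\infty\sum_{x\in K}|F_s\Sdiff xF_s|\dd s\leq8\delta\,\#K\int_0^\infty|F_s|\dd s.
\]
So some nonempty $F=F_s$ is $(K,9\delta\#K)$-invariant. It is compact and open, and $|F|\leq\frac12$.
As $K$ and $\delta$ are arbitrary, there is a F\o{}lner net of such sets.
None of them is $(G,1)$-invariant, because $\int_G|F\Sdiff xF|\dd x=2|F|(1-|F|)\geq|F|$.
\end{proof}

\section{When the groups $A_m$ are too large}

The polynomial bound in Theorem~\ref{unique} is not claimed to be sharp, but it cannot simply be dropped.
The sets $E_m$ below are universal sets in the sense of Alon, Bukh and Sudakov \cite{ABS}.

\begin{Theorem}\label{too large}
There is a function $\Phi$ such that, if $\#A_m\geq\Phi(m)$ for infinitely many $m$, then $\LIM(G)\neq\{\mu_G\}$.
\end{Theorem}
\begin{proof}
Fix $m$. Let $u_1,\dots,u_m$ be a basis of the free module $\Zbb[T_m]^m$.
The group $\Gamma=\Zbb[T_m]^m\rtimes T_m$ is virtually abelian, hence amenable.
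So it carries a finitely supported probability which each $(u_k,\sigma)$, for $k\leq m$ and $\sigma\in T_m$,
moves by at most $1/m$ in $\ell_1$-norm.
Let $s=s(m)$ be the size of its support.
Any $m$ elements of $G_m$ are images of such elements $(u_k,\sigma)$ under a homomorphism $\Gamma\to G_m$.
Pushing forward, we get a probability on at most $s$ points of $G_m$ which these $m$ elements move by at most $1/m$.
Its right translates have the same property.

Let $n=\#G_m$, and form $E_m\subset G_m$ by including each point independently with probability $q=2^{-m-1}$.
With probability at least $\frac12$, we have $|E_m|\leq2^{-m}$.
A set of size $s$ has at least $n/s^2$ disjoint right translates.
So the probability that some set of size $s$ has no right translate inside $E_m$ is at most $n^s\exp(-q^sn/s^2)$.
Choose $\Phi(m)\geq s$ so that this is less than $\frac12$ whenever $n\geq\Phi(m)$.
If $\#A_m\geq\Phi(m)$, we can then fix $E_m$ with $|E_m|\leq2^{-m}$ containing a right translate of every set of size at most $s$.

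Let $E\subset G$ be the union of the preimages of these sets $E_m$, so that $|E|\leq\frac1{16}$.
For each finite $K\subset G$ and arbitrarily large $m$, we have found $\phi\in\Mcal_1(G)$ vanishing off $E$
with $\|l_x\phi-\phi\|_1\leq1/m$ for all $x\in K$.
A cluster point $\mu$ of these densities is left-invariant, and $\mu(\chi_E)=1$.
\end{proof}

\end{document}
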